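\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\rd}{\mathrm d}
\newcommand{\hf}{\tfrac12}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Einstein manifolds of infinite topological type]{A short construction
of self-dual Einstein manifolds of infinite topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calderbank and Singer on complete
self-dual Einstein metrics associated with infinite continued fractions. The
proof needs no upper bound on the partial quotients.
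\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
An irrational number $\alpha\in(0,1)$ has a unique expansion
\begin{equation}\label{cf}
\alpha=\cfrac{1}{e_1-\cfrac{1}{e_2-\cdots}}
\end{equation}
with integers $e_j\geq2$. From these integers Calderbank and Singer
\cite{CS2} build a simply connected open $4$-manifold $M_\alpha$ with an action
of the torus $T^2$. Its second homology is freely generated by spheres
$S_1,S_2,\dots$ satisfying
\begin{equation}\label{int}
S_j\cdot S_j=e_j,\qquad S_j\cdot S_{j+1}=-1,\qquad
S_j\cdot S_k=0\quad(|j-k|>1).
\end{equation}
They prove the following theorem under the further hypothesis that the $e_j$
are bounded.

\begin{thm}\label{main}
If $e_j\geq3$ for all $j$, then $M_\alpha$ carries a complete $T^2$-invariant
self-dual Einstein metric $g_\alpha$ of negative scalar curvature.
\end{thm}

The lower bound $3$ cannot be relaxed for invariant metrics
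\cite[\S6]{CS1}. The theorem is a counterpart of the hyperk\"ahler examples of
Anderson, Kronheimer and LeBrun \cite{AKL}. Its analogue for finite continued
fractions was proved in \cite{CS1}, building on work of Joyce \cite{Joy}, and
those finite examples have recently been characterized by Araneda, Lucietti and
Rallabhandi \cite{ALR}. We know of no proof for infinite continued fractions
other than that of \cite{CS2}.

The manifold and the metric below are those of \cite{CS2}; what changes is the
proof. By a theorem of Calderbank and Pedersen \cite{CP}, a solution $f(x,y)$
of a linear equation gives a self-dual Einstein metric wherever $f$ and
\[
w=f_x^2+f_y^2-ff_y/y
\]
are positive. For a finite continued fraction one can take $f$ to be a linear
combination of distances to points of the $x$-axis, but the coefficients grow
exponentially along the fraction. In \cite{CS2}, $f$ is therefore defined by a
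Poisson integral, and $w$ is expressed as a double integral. Smoothness of the
metric comes from the boundary asymptotics of these integrals. Completeness
comes from Diophantine estimates and separate scaling bounds for $f$ and $w$,
and this is where boundedness of the $e_j$ is used.

Our starting point is that the boundary value chosen in \cite{CS2} is odd, so
that each distance can be paired with its mirror image. This turns $f$ into a
convergent series of positive terms, each decreasing in $y$. One
differentiation then gives
\begin{equation}\label{key}
w\geq f_x^2+f_y^2+\frac{f^2}{(1+r)^2},\qquad r=\sqrt{x^2+y^2}.
\end{equation}
This single inequality shows that the metric is defined, that it does not
degenerate along the spheres $S_j$, and that the proper function
$\log((1+r)/f)$ has bounded gradient, which is completeness. For smoothness we
use the inverse metric, which is quadratic in the data. An exact computation in
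one chart then treats a fixed point together with its two axes.

The paper is arranged as follows. In \S\ref{s:cf} we record the little that is
needed about \eqref{cf}, and in \S\ref{s:M} we recall the construction of
$M_\alpha$. The metric is defined, and \eqref{key} is proved, in
\S\ref{s:metric}. Smoothness and completeness occupy \S\ref{s:smooth} and
\S\ref{s:complete}. Apart from textbook facts, the only result we quote is the
local theorem of \cite{CP}. Finally, \S\ref{s:top}, which is not needed for
Theorem~\ref{main}, verifies the assertion of \cite{CS2} that uncountably many
diffeomorphism types occur.

\subsection{Notation}
Let $D=\{(x,y):x>0,\ y\geq0\}$, and let $\ve(\cdot,\cdot)$ be the determinant
on $\R^2$. Our torus is $T^2=\R^2/2\pi\Lambda$, with linear coordinates
$z=(z_1,z_2)$, for a lattice $\Lambda$ defined below. An element of $\R^2$ is
identified with the vector field it generates, and products of vector fields
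are symmetric products. We assume throughout that $e_j\geq3$ for all $j$.

\section{Continued fractions}\label{s:cf}

\subsection{Definition}
Let $\alpha_1=\alpha,\alpha_2,\dots$ be the tails of \eqref{cf}. Thus
$0<\alpha_j<1$ and $\alpha_j=1/(e_j-\alpha_{j+1})$, whence $\alpha_j<\hf$. Put
$q_0=1$ and $q_j=\alpha_1\cdots\alpha_j$. Since
$\alpha_j\alpha_{j+1}=e_j\alpha_j-1$, we have $q_{j+1}=e_jq_j-q_{j-1}$. Let
$m_j$ solve the same recursion with $m_0=0$, $m_1=1$. The vectors
$\la_j=(m_j,-q_j)$ then satisfy
\begin{equation}\label{rec}
\la_{j+1}=e_j\la_j-\la_{j-1},\qquad \ve(\la_j,\la_{j+1})=1,
\end{equation}
so all consecutive pairs are bases of the same lattice $\Lambda$. For $j\geq0$
set
\[
c_j=m_{j+1}-m_j,\qquad \delta_j=q_j-q_{j+1},\qquad t_j=\delta_j/c_j,
\]
so that $\la_{j+1}-\la_j=c_j(1,t_j)$.

\begin{lem}\label{l:cf}
The numbers $c_j$ and $\delta_j$ are positive, $\sum_{j\geq k}\delta_j=q_k$
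tends to $0$ as $k\to\infty$, and $1>t_0>t_1>\cdots\to0$.
\end{lem}

\begin{proof}
The statements about $\delta_j$ and $q_k$ follow from $0<q_{j+1}<q_j/2$. The
recursion gives $c_j-c_{j-1}=(e_j-2)m_j$ and
$\delta_{j-1}-\delta_j=(e_j-2)q_j$. So $c_j$ increases from $c_0=1$, by
induction, while $\delta_j$ decreases strictly from $1-\alpha$ to $0$.
\end{proof}

\section{The manifold $M_\alpha$}\label{s:M}

We recall the construction of \cite[\S3]{CS2}, which follows Orlik and Raymond
\cite{OR}. Our conventions differ from those of \cite{CS2} by the translation
$x\mapsto x-\alpha$ and the shear $(m,n)\mapsto(m,n-\alpha m)$ of the lattice.

\subsection{Definition}
Put $t_{-1}=\infty$ and divide the boundary of $D$ into the edges
$E_j=\{(x,0):t_j\leq x\leq t_{j-1}\}$, $j\geq0$. The space $M_\alpha$ is
obtained from $D\times T^2$ by collapsing, over $E_j$, the orbits of the circle
generated by $\la_j$. The projection $\pi\colon M_\alpha\to D$ is proper, and
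we write $S_j=\pi^{-1}(E_j)$.

\subsection{Charts}\label{charts}
The strips $U_k=\{(x,y)\in D:t_{k+1}<x<t_{k-1}\}$, $k\geq0$, cover $D$. Over
$U_k$, write
\[
x-t_k+iy=(\rho_1+i\rho_2)^2\quad(\rho_1,\rho_2\geq0),\qquad
z=\theta_1\la_{k+1}+\theta_2\la_k .
\]
Then $(\rho_1e^{i\theta_1},\rho_2e^{i\theta_2})$ identifies $\pi^{-1}(U_k)$
with an open subset of $\C^2$, in which $\la_{k+1}=\del_{\theta_1}$ and
$\la_k=\del_{\theta_2}$. The functions
\[
x=t_k+\rho_1^2-\rho_2^2,\qquad y^2=4\rho_1^2\rho_2^2,\qquad
\rho:=\rho_1^2+\rho_2^2=\sqrt{(x-t_k)^2+y^2}
\]
are smooth in this chart.

Let primes refer to the next chart. Over $U_k\cap U_{k+1}$ we have
$\rho_2,\rho_1'>0$, so $(x,ye^{i\theta_1},\theta_2)$ and
$(x,ye^{i\theta_2'},\theta_1')$ are smooth coordinates for the two charts
respectively. By \eqref{rec},
\[
\theta_1=\theta_2'+e_{k+1}\theta_1',\qquad \theta_2=-\theta_1'.
\]
Hence the charts are compatible, and $S_{k+1}$ is a sphere with the normal
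bundle of $\mathcal O(-e_{k+1})$. We give $M_\alpha$ the orientation opposite
to the complex orientation of the charts, so that \eqref{int} holds. Shrinking
$y$ to $0$ is a deformation retraction of $M_\alpha$ onto the chain formed by
the plane $S_0$ and the spheres $S_1,S_2,\dots$. Thus $M_\alpha$ is simply
connected, and these spheres are a basis of $H_2(M_\alpha)$.

\section{The metric}\label{s:metric}

\begin{thm}[Calderbank--Pedersen {\cite[Theorem 1.1(i)]{CP}}]\label{t:CP}
Let $f>0$ satisfy
\begin{equation}\label{pde}
f_{xx}+f_{yy}=f_y/y
\end{equation}
on a connected open set $U\subset\{y>0\}$, and suppose that
$w=f_x^2+f_y^2-ff_y/y$ is positive on $U$. Put
\begin{equation}\label{v}
v_1=(f_y,\ xf_y-yf_x),\qquad v_2=(f_x,\ xf_x+yf_y-f).
\end{equation}
Then
\[
g=\frac{w}{f^2}\Bigl(\rd x^2+\rd y^2+
\frac{\ve(v_1,\rd z)^2+\ve(v_2,\rd z)^2}{w^2}\Bigr)
\]
is an Einstein metric of negative scalar curvature on $U\times\R^2$, self-dual
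for one of the two orientations.
\end{thm}

In the notation of \cite{CP}, $F=f/\sqrt y$ and
$(\rho,\eta,\phi,\psi)=(y,x,-z_1,z_2)$. Since $\ve(v_1,v_2)=yw$, the inverse
metric is
\begin{equation}\label{inv}
g^{-1}=\frac{f^2}{w}\Bigl(\del_x^2+\del_y^2+\frac{v_1^2+v_2^2}{y^2}\Bigr).
\end{equation}

\subsection{Definition}
On $D$, let $r_j^\pm=\sqrt{(x\pm t_j)^2+y^2}$ and
\begin{equation}\label{f}
f=\frac12\sum_{j\geq0}c_j\,(r_j^+-r_j^-)
=\sum_{j\geq0}\delta_j\,\frac{2x}{r_j^++r_j^-}.
\end{equation}
The two series agree term by term because $(r_j^+)^2-(r_j^-)^2=4xt_j$.

\begin{lem}\label{l:f}
\textup{(i)} For every $k\geq0$ we have $0<f\leq m_kx+q_k$ on $D$, with
equality on $E_k$. In particular $f\leq1$.

\noindent\textup{(ii)} On $U_k$, $f=G-\hf c_kr_k^-$, where $G$ is a smooth
function of $(x,y^2)$.

\noindent\textup{(iii)} Where $y>0$, $f$ satisfies \eqref{pde} and the
inequality \eqref{key}.
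\end{lem}

\begin{proof}
(i) We have $r_j^++r_j^-\geq2\max(x,t_j)$, with equality if $y=0$. So the
$j$th term of \eqref{f} is positive and at most $\min(c_jx,\delta_j)$, with
equality if $y=0$. Bound it by $c_jx$ for $j<k$ and by $\delta_j$ for $j\geq k$.
On $E_k$ these are the minima.

(ii) The function $2x/\bigl(\sqrt{(x+t)^2+y^2}+\sqrt{(x-t)^2+y^2}\bigr)$ is
smooth in $(x,y^2,t)$ for $(x,y)\in D$ and $t\geq0$, $t\neq x$. Each of its
derivatives in $(x,y^2)$ is therefore bounded when $(x,y)$ ranges over a
compact subset of $U_k$ and $t$ over the compact set
$\{0\}\cup\{t_j:j\neq k\}$. As $\sum\delta_j=1$, the terms with $j\neq k$ sum
to a smooth function of $(x,y^2)$, and may be differentiated one by one. The
remaining part $\hf c_kr_k^+$ of $G$ is smooth because $x+t_k>0$.

(iii) Each $r_j^\pm$ satisfies \eqref{pde}, hence so does $f$. Moreover
$\del_yr_j^\pm=y/r_j^\pm$ and $r_j^\pm\leq r+1$, so
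\[
-\frac{f_y}{y}=\frac12\sum_{j\geq0}c_j\,\frac{r_j^+-r_j^-}{r_j^+r_j^-}
\geq\frac{f}{(1+r)^2}.
\]
Multiplying by $f$ and adding $f_x^2+f_y^2$ gives \eqref{key}.
\end{proof}

In particular $w>0$, and Theorem~\ref{t:CP} gives a $T^2$-invariant metric
$g_\alpha$ on the dense open subset $\{y>0\}$ of $M_\alpha$.

\subsection{Remark}
By part (i), the boundary value of $f$ on $x>0$ is the envelope of \cite{CS2}.
The series is odd in $x$, and it is the Poisson integral of that paper evaluated
term by term. The idea of using an odd boundary value goes back to
\cite[\S5]{CS1}. A single term of \eqref{f} is the known two-pole solution which
yields real hyperbolic space (see \cite{CS1} or \cite[\S2.3]{ALR}).

\section{Smoothness of $g_\alpha$}\label{s:smooth}

\begin{thm}
The metric $g_\alpha$ extends to a smooth self-dual Einstein metric on
$M_\alpha$.
\end{thm}

\begin{proof}
Work in the chart over $U_k$. Here $r_k^-=\rho$, so $f=G-\hf c_k\rho$ is smooth
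and positive. Put
\[
P=\hf(\la_k-\la_{k+1}),\qquad Q=\rho_1^2\la_k+\rho_2^2\la_{k+1}.
\]
From $y=2\rho_1\rho_2$ and $\ve(\la_k,\la_{k+1})=1$ we get
\begin{equation}\label{PQ}
P^2+\frac{Q^2}{y^2}=\frac\rho4\Bigl(\frac{\la_{k+1}^2}{\rho_1^2}
+\frac{\la_k^2}{\rho_2^2}\Bigr),\qquad \ve(P,Q)=\frac\rho2 .
\end{equation}

The vectors \eqref{v} are linear in $f$. Since $-\hf c_k(1,t_k)=P$, the term
$-\hf c_k\rho$ contributes $yP/\rho$ to $v_1$ and $(x-t_k)P/\rho$ to $v_2$. By
Lemma~\ref{l:f}(i), the restriction of $G$ to $y=0$ is the average of
$m_kx+q_k$ and $m_{k+1}x+q_{k+1}$. Hence $G$ contributes $yA$ to $v_1$ and
$\hf(\la_k+\la_{k+1})+y^2B$ to $v_2$, where $A$ and $B$ are smooth
$\R^2$-valued functions of $(x,y^2)$. Altogether,
\[
v_1=y\,(P/\rho+A),\qquad v_2=Q/\rho+y^2B.
\]
Substitute this into $w=\ve(v_1,v_2)/y$ and into \eqref{inv}, and use
\eqref{PQ} and $4\rho(\del_x^2+\del_y^2)=\del_{\rho_1}^2+\del_{\rho_2}^2$. The
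result is
\begin{align}
2\rho w&=1+2\ve(A,Q)+2y^2\ve(P+\rho A,B),\label{rw}\\
H:=\frac{4\rho w}{f^2}\,g_\alpha^{-1}
&=g_0^{-1}+8PA+8QB+4\rho\,(A^2+y^2B^2),\label{H}
\end{align}
where $g_0^{-1}=\del_{\rho_1}^2+\del_{\rho_2}^2+\la_{k+1}^2/\rho_1^2
+\la_k^2/\rho_2^2$ is the inverse of the Euclidean metric of $\C^2$. Both
right-hand sides are smooth on the whole chart, since $A,B,P,Q$ are
combinations of the rotation fields $\la_k,\la_{k+1}$ with smooth coefficients.

The function $2\rho w$ equals $1$ at the origin, by \eqref{rw}. It is positive
elsewhere, because \eqref{key} and continuity give
$\rho w\geq\rho f^2/(1+r)^2$. Where $y>0$, formula \eqref{inv} shows that $H$
has determinant $(4\rho w/y)^2$ in the frame
$(\del_{\rho_1},\del_{\rho_2},\la_{k+1},\la_k)$, while $g_0^{-1}$ has
determinant $(2/y)^2$. So $\det H/\det g_0^{-1}=(2\rho w)^2$, and by continuity
this holds throughout the chart. Thus $H$ is nondegenerate and, again by
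continuity, semidefinite. It is therefore positive definite, and
$g_\alpha^{-1}=f^2H/(4\rho w)$ defines a smooth metric on the chart.

The extended metric is $T^2$-invariant, Einstein with scalar curvature $s<0$,
and has $W^-=0$ for one orientation of $M_\alpha$. We identify this orientation
by the inequality of \cite[\S6]{CS1}, whose proof is short. The sphere $S_1$ is
a component of the fixed set of a circle of isometries, so it is totally
geodesic. Let $u_1,\dots,u_4$ be an orthonormal frame, oriented so that
$W^-=0$, with $u_1,u_2$ tangent to $S_1$. The curvature operator $R$ acts on
anti-self-dual forms as $s/12$, so the Gauss--Bonnet formulae for the tangent
and normal bundles give
\[
2\pi(2-S_1\cdot S_1)=\int_{S_1}\langle R(u_1\wedge u_2),\,
u_1\wedge u_2-u_3\wedge u_4\rangle=\frac{s}{12}\operatorname{Area}(S_1)<0 .
\]
Hence $S_1\cdot S_1$ is $e_1$ rather than $-e_1$, and the orientation is that
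of \S\ref{charts}.
\end{proof}

\section{Completeness of $g_\alpha$}\label{s:complete}

We use the classical criterion that a proper function with bounded gradient
forces completeness.

\begin{thm}
The metric $g_\alpha$ is complete.
\end{thm}

\begin{proof}
The function $\Phi=\log(1+r)-\log f$ is smooth on $M_\alpha$. Where $y>0$,
\eqref{inv} and \eqref{key} give
\[
|\rd\Phi|^2_{g_\alpha}=\frac{f^2}{w}\,(\Phi_x^2+\Phi_y^2)
\leq\frac2w\Bigl(\frac{f^2}{(1+r)^2}+f_x^2+f_y^2\Bigr)\leq2,
\]
and the bound holds everywhere by continuity. So on any closed bounded set
$K\subset M_\alpha$ we have $1+r\leq Cf$ for some constant $C>0$. Choose
$k\geq1$ with $q_k\leq1/(2C)$. By Lemma~\ref{l:f}(i), on $K$ we have
\[
r\leq C,\qquad m_kx\geq f-q_k\geq\frac1{2C}.
\]
These inequalities define a compact subset of $D$. As $\pi$ is proper, $K$ is
compact.
\end{proof}

This finishes the proof of Theorem~\ref{main}.

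\section{Distinguishing the manifolds}\label{s:top}

Every sequence of integers $e_j\geq3$ is the expansion of an irrational number.
The next result therefore shows that the values $3$ and $4$ already give
uncountably many diffeomorphism types. The argument is in the spirit of
Greene's use of irreducible and unbreakable vectors in linear lattices
\cite[\S3]{Gr}.

\begin{prop}
The homeomorphism type of $M_\alpha$ determines the sequence $(e_j)$.
\end{prop}

\begin{proof}
For classes $a=\sum a_jS_j$ and $b=\sum b_jS_j$, with $a_0=b_0=0$,
\begin{equation}\label{form}
a\cdot b=\sum_{j\geq1}(e_j-2)a_jb_j+\sum_{j\geq0}(a_j-a_{j+1})(b_j-b_{j+1}).
\end{equation}
This form is positive definite, so a homeomorphism between two of our manifolds
preserves it. Call a nonzero class \emph{rigid} if $a\cdot b\leq-2$ whenever it
is written as $a+b$ with $a,b\neq0$. We claim that the rigid classes are the
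$\pm S_j$. The intersection numbers then recover their order along the chain,
and hence $(e_j)$.

Let $S_j=a+b$ with $a,b\neq0$. Two integers with sum $0$ or $\pm1$ have
nonpositive product, so no term of \eqref{form} is positive. If $a_i\neq0$ for
some $i>j$, the largest such $i$ gives a negative term in each sum. The case
$i<j$ is similar, using the smallest $i$. Otherwise $a=nS_j$ with $n\neq0,1$,
and $a\cdot b=n(1-n)e_j\leq-6$. So $\pm S_j$ is rigid.

Conversely, let $\gamma=\sum\gamma_jS_j$ be rigid, and put
$a_j=\operatorname{sgn}\gamma_j$ and $b_j=\gamma_j-a_j$. Both are nondecreasing
functions of the integer $\gamma_j$ which vanish at $0$, so no term of
\eqref{form} is negative. Hence $b=0$, and every $\gamma_j$ is $0$ or $\pm1$.
If two of them were nonzero, splitting off the first nonzero term would give
$\gamma=a'+b'$ with $a'\cdot b'\geq-1$. So $\gamma=\pm S_j$ for some $j$.
\end{proof}

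\end{document}
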